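\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace}
\newcommand{\mingreedy}{\textsc{MinGreedy}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\inlineheading}[1]{\smallskip\noindent\textbf{#1}}

\title{Tight Bounds For Randomized Minimum Degree Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The randomized \mingreedy algorithm repeatedly matches a node of minimum degree with a random neighbor. We study its worst case expected approximation ratio on graphs of maximum degree $\Delta$. For $\Delta=3$ the ratio is exactly $\frac56$. For large $\Delta$ it is $\frac12+(1+o(1))\frac{\ln\Delta}{2\Delta}$, on general and on bipartite graphs. For every $\Delta\ge3$ our guarantee exceeds the previous bound $\frac{\Delta-1}{2\Delta-3}$, which is the limit of deterministic greedy priority algorithms. This answers a question of Besser.
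\\[.4\baselineskip]
{\bf Keywords:} matching, randomized greedy algorithm, bounded degree.
\end{abstract}

\section{Introduction}

Every maximal matching has at least half the size of a maximum matching. We ask how much a simple and widely used heuristic gains over this trivial bound.

\inlineheading{\mingreedy.}
Tinhofer's \mingreedy algorithm \cite{Tin} builds a matching $M$ by repeating the following \emph{step} until no edge is left: select a node $u$ of minimum positive degree, choose a neighbor $v$ uniformly at random, add $uv$ to $M$, and delete $u$ and $v$. In the original version $u$ is also chosen uniformly. All our bounds, upper and lower, hold for every rule that selects among the nodes of minimum degree, including an adaptive adversary.

The algorithm is nearly optimal on random cubic graphs \cite{FRS}. In the worst case its expected ratio tends to $\frac12$, as Besser and Poloczek showed \cite{BP}. In terms of the maximum degree $\Delta$, their analysis gives the upper bound $\frac12+O(\ln\Delta/\sqrt\Delta)$. Besser \cite{Bes} proved the guarantee $\frac{\Delta-1}{2\Delta-3}$, and Besser and Werth \cite{BW} proved $\frac{\Delta}{2\Delta-2}$ for bipartite graphs. Both hold, and are tight, when an adversary also chooses $v$. Besser asked whether the random choice improves on his bound. We know of no earlier improvement for any $\Delta\ge3$.

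\inlineheading{\textsc{MRG} \& \textsc{Ranking}.}
Two heuristics that ignore degrees stay away from $\frac12$ on all graphs. \textsc{MRG} matches a random node with a random neighbor and has expected ratio at least $0.531$ \cite{TWZ}. \textsc{Ranking} makes both choices according to one random permutation and has expected ratio at least $0.560$ \cite{DY}.

\inlineheading{Inapproximability.}
No deterministic greedy priority algorithm in the vertex model guarantees more than $\frac{\Delta-1}{2\Delta-3}$ \cite{Bes,BP}. For randomized priority algorithms, an inapproximability bound of $\frac56$ is given in \cite{Pol,BP}, with inputs of degree at most three (cf.\ \cite{BW}). We neither use nor reprove that bound.

\inlineheading{Contributions.}
For $\Delta=3$ we show that the worst case expected ratio of \mingreedy is exactly $\frac56$ (Theorem~\ref{thm:three}). For $\Delta\ge4$ we show that it lies between
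\[
\frac12+\frac{\ln\Delta}{2(\Delta+\ln\Delta)}
\qquad\text{and}\qquad
\frac12+\frac{\ln\Delta+O(\sqrt{\ln\Delta})}{2\Delta}
\]
(Theorems~\ref{thm:general} and~\ref{thm:hard}), where the hard instances are bipartite. Thus the random choice of $v$ multiplies the gain over $\frac12$ by $(2+o(1))\ln\Delta$. The guarantee improves for every $\Delta\ge3$. Some values, rounded down, are:
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|cccccc}
$\Delta$ & 3&4&5&6&10&20\\\hline
Besser \cite{Bes} & .666&.600&.571&.555&.529&.513\\
Theorems \ref{thm:three} and \ref{thm:general} & .833&.689&.667&.651&.613&.573
\end{tabular}
\end{center}

\inlineheading{Techniques.}
The charging schemes of \cite{Bes,BP,BW} exploit that a node which stays unmatched must lose all its edges, and that its last edges are expensive to remove. We turn this idea into a potential that puts a price on every degree. For $\Delta=3$ we use an induction that compares the two outcomes of a step: if one outcome creates many nodes of degree one, then the other has room to spare. One ingredient is a special case of the degree-2 reduction of Karp and Sipser \cite{KS}.

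\inlineheading{Overview.}
Section~\ref{sec:prep} sets up the recursion for the expected matching size. Sections~\ref{sec:three} and~\ref{sec:general} prove the guarantees for $\Delta=3$ and $\Delta\ge4$. Section~\ref{sec:hard} constructs the hard instances. The last three are independent of each other.

\section{The Recursion}
\label{sec:prep}

Let $n(G)$ be the number of nodes of $G$, isolated ones included, and $\nu(G)$ the size of a maximum matching. When the selected node $u$ is understood we write $G_v=G-u-v$. An edge $uv$ is \emph{good} if it lies in a maximum matching, that is, if $\nu(G_v)=\nu(G)-1$. Otherwise it is \emph{bad} and $\nu(G_v)=\nu(G)-2$. Every non-isolated node has a good edge. A node is \emph{essential} if all maximum matchings cover it. A \emph{leaf} is a node of degree one, and a \emph{leaf step} matches a leaf.

Input graphs are simple, but some auxiliary graphs have parallel edges. In these a step picks an edge at $u$ uniformly. Put $m(G)=0$ if $G$ has no edge, and otherwise
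\[
m(G)=1+\min_u\frac1{d(u)}\sum_{uv\in E(G)}m(G_v)\,,
\]
where $u$ ranges over the nodes of minimum positive degree. A node attaining the minimum is called a \emph{worst} node.

\begin{lemma}
\label{lem:basic}
a) Under every selection rule, $\E|M|\ge m(G)$.\\
b) For a disjoint union, $m(F\cup F')\ge m(F)+m(F')$.\\
c) Every leaf is a worst node.
\end{lemma}
\begin{proof}
We use induction on the number of nodes. Part a) is immediate. For b), a node of minimum positive degree in the union has this property in its own part. For c), take two leaves with edges $e,e'$. If $e$ and $e'$ meet, the two leaf steps give isomorphic graphs. Otherwise each leaf survives the step of the other, so by induction both steps have value $2+m(G-V(e)-V(e'))$. \qed
\end{proof}

By c), we may perform leaf steps in any convenient order.

\section{Maximum Degree $\Delta=3$}
\label{sec:three}

\begin{theorem}
\label{thm:three}
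On graphs of degree at most three, \mingreedy satisfies $\E|M|\ge\frac56\nu(G)$. The constant is best possible under every selection rule.
\end{theorem}

For the second statement take two triangles joined by an edge. The first step is bad with probability $\frac12$, so $\E|M|=\frac52$, while $\nu=3$.

For the guarantee we need a stronger statement. Let $\cG$ be the class of loopless multigraphs of degree at most three in which no component is cubic and every pair of parallel edges has an end of degree two. This class is closed under deletions. Let $n_i(F)$ count the nodes of degree $i$ and $\tau(F)$ the components that are triangles. Define
\[
\Psi=6m-2n-\nu\,,\qquad \lambda=2n_0+n_1+\tau\,,\qquad \sigma=\Psi+\lambda\,.
\]

\begin{proposition}
\label{prop:main}
Every $F\in\cG$ satisfies $\sigma(F)\ge0$.
\end{proposition}

\paragraph{Organization of the Proof.}
Sections~\ref{sec:fold} and~\ref{sec:hub} provide a reduction and treat a special family of graphs. Section~\ref{sec:slack} identifies graphs for which the inequality has slack. Section~\ref{sec:ind} proves the proposition, and Section~\ref{sec:cubic} deduces the theorem.

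\subsection{Weak Edges and Folding}
\label{sec:fold}

By Lemma~\ref{lem:basic}, $\Psi$ and $\sigma$ are superadditive over components. If $u$ is a worst node and $\gamma\ge1$ of its edges are good, then
\begin{equation}
\label{eq:step}
d(u)\,\Psi(F)=\gamma+\sum_{uv\in E(F)}\Psi(F_v)\,.
\end{equation}
In particular a leaf step lowers $\Psi$ by exactly one. We record $\Psi(K_1)=-2$, $\Psi(K_2)=1$, $\Psi(K_3)=-1$ and $\Psi(C_5)=0$.

A triangle is \emph{pendant} if exactly one edge leaves it. An edge $xw$ is \emph{weak at $w$} if $d(w)\le2$, or if it is the edge leaving a pendant triangle that contains $w$. Let $S$ be a node set meeting no triangle component, and let $e(S)$ edges leave $S$. Counting degrees gives
\begin{equation}
\label{eq:damage}
\lambda(F-S)=\lambda(F)-\sum_{x\in S}(2-d(x))^++e(S)-\kappa\,,
\end{equation}
where $\kappa$ is the number of degree-3 neighbors of $S$ outside $S$ minus the number of new triangle components. Each new triangle component contains such a neighbor. Hence $\kappa\ge0$, with equality if and only if all edges leaving $S$ are weak at their outer ends.

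A \emph{pivot} is a node of degree two, not in a triangle component, both of whose edges are weak at their other ends. A pivot lies in no triangle, and it remains a pivot when a non-neighbor is deleted.

\begin{lemma}
\label{lem:fold}
Let $w,x,y,q$ be a path on four nodes in $F\in\cG$ such that $d(x)=d(y)=2$ and $xw$ is weak at $w$. Let $F'$ arise from $F-x-y$ by adding a new edge $wq$. Then $F'\in\cG$, $\nu(F)=\nu(F')+1$ and $m(F)\ge m(F')+1$.
\end{lemma}
We call this operation \emph{folding}.
\begin{proof}
Folding preserves degrees, and it creates parallel edges only if $d(w)=2$. The component of $w$ keeps a node of degree at most two, so $F'\in\cG$. Subdividing an edge twice raises $\nu$ by one. We prove the last claim by induction. Let $u$ be a worst node of $F$.

Suppose $u\notin\{x,y\}$. Then $u$ may also be selected in $F'$, and we compare the outcomes edge by edge. If $uv$ avoids the path, then $xw$ is still weak in $F_v$, and $m(F_v)\ge m(F'_v)+1$ by induction. If $uv$ meets $\{w,q\}$ but is not on the path, then a leaf step on $xy$ turns $F_v$ into $F'_v$. If $uv$ is $wx$ or $qy$, then a leaf step turns $F_v$ into $F'-w-q$, the outcome of the new edge. Averaging gives the claim.

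Suppose $u\in\{x,y\}$, so that there is no leaf, and put $F_0=F-x-y$. One outcome is $F_0$, and the other becomes $F_0-w-q$ after a leaf step. So
\[
m(F)-1=\tfrac12m(F_0)+\tfrac12\bigl(1+m(F_0-w-q)\bigr)\,.
\]
If $d(w)=2$, then $w$ is a leaf of $F_0$, and the right side is the value of selecting $w$ in $F'$. Otherwise $w$ lies in a pendant triangle $T$. Selecting a degree-2 node of $T$ in $F'$ has value $\frac12(1+m(F_0-T))+\frac12(2+m(F_0-T-q))$, which is at most the right side by Lemma~\ref{lem:basic}\,b). \qed
\end{proof}

\subsection{Hub Graphs}
\label{sec:hub}

A \emph{hub graph} is a graph $F\in\cG$ with an independent set of \emph{hubs} whose deletion leaves only isolated nodes (\emph{singles}) and triangle components. Singles and triangles are the \emph{pieces}. With $a$ hubs and $t$ triangles,
\begin{equation}
\label{eq:hall}
\sum_{\text{hubs }x}(2-d(x))^++\sum_{\text{pieces }P}(e(P)-2)^+\le1
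\quad\Longrightarrow\quad \nu(F)=a+t\,.
\end{equation}
Indeed, if $k$ hubs are adjacent to $k'$ pieces in total, then $2k'\ge2k-1$, so $k'\ge k$. By Hall's theorem the hubs can be matched into distinct pieces, and each triangle supplies one more edge. No matching is larger.

Write $\loss=\nu-m$. The loss is subadditive over components, is unchanged by a leaf step, and does not decrease under folding.

\begin{lemma}
\label{lem:hub}
Let $F$ be a hub graph.\\
a) If at most two edges leave each piece, then $\loss(F)=0$.\\
b) Suppose that at most one edge leaves each triangle and exactly one single $z$ has degree three. Then $\loss(F)\le\frac12$. If in addition no hub is a leaf and $z$ has a neighbor $c$ of degree three, then $\loss(F)\le\frac14$.
\end{lemma}
\begin{proof}
We use induction and discard isolated nodes. When a hub is matched into a triangle, we at once match the other two nodes of the triangle by a leaf step. With this convention every step deletes a hub and a piece, or two nodes of a triangle. A hub graph remains, and $a+t$ drops by the number of edges picked.

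a) A leaf step is good. If there is no leaf, a step at any node of degree two removes at most one edge from the surviving hubs. Hence \eqref{eq:hall} applies before and after it, and the step is good.

b) We may assume that $F$ is connected. Once $z$ is matched or loses an edge, a) applies. If there is a leaf, we perform its step and use induction. Under the additional hypothesis this leaf is a single, so no surviving hub loses an edge.

Now let all degrees be at least two. Suppose a hub $x$ of degree two is not adjacent to $z$. Since $F$ is connected, $x$ has two distinct neighbors, one of which is a single $y$. Folding $x,y$ preserves the hypotheses, and induction applies. So assume that all hubs of degree two are adjacent to $z$. Let $u$ be a worst node.

First suppose that there is a hub $x$ of degree two that equals $u$ or is adjacent to the piece of $u$. In both outcomes $x$ is matched, immediately or by a leaf step, and then a) applies. Thus $\loss(F)$ is the probability that the present step is bad, which is at most $\frac12$. If $c$ exists, delete the edge $cz$. The resulting graph is as in a), has minimum degree two, and has the same matching number by \eqref{eq:hall}. Both edges at $u$ are good there and hence in $F$, so $\loss(F)=0$.

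Otherwise $u$ lies in a piece $P$ whose neighbors all have degree three. The step creates no hub of degree below two, so it is good by \eqref{eq:hall}. Induction gives the first bound, and also the second unless $c$ is adjacent to $P$. In that case one outcome matches $c$, possibly by a leaf step, and has loss $0$. The other has loss at most $\frac12$. \qed
\end{proof}

\subsection{Sources of Slack}
\label{sec:slack}

In this subsection assume that Proposition~\ref{prop:main} holds for all graphs with fewer than $N$ nodes. A hub graph is \emph{tight} if all hubs have degree three, all singles have degree at most two, and at most one edge leaves each triangle.

\begin{lemma}
\label{lem:slack}
Let $F\in\cG$ have at most $N$ nodes.\\
a) If $F$ is connected and has a leaf, then $\sigma(F)\ge0$, and $\sigma(F)\ge1$ unless $F$ is a tight hub graph.\\
b) If $F$ has a pivot $x$, then $\sigma(F)\ge0$, and $\sigma(F)\ge1$ unless the component of $x$ is a $5$-cycle.
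\end{lemma}
\begin{proof}
a) Let $u$ be a leaf with neighbor $v$. By \eqref{eq:step} and \eqref{eq:damage},
\begin{equation}
\label{eq:leaf}
\sigma(F)\ge\sigma(F_v)+(3-d(v))+\kappa\ge0\,.
\end{equation}
If $\sigma(F)<1$, then $d(v)=3$, $\kappa=0$, and all components of $F_v$ have $\sigma<1$. Every neighbor of $v$ in $F_v$ then has degree at most one or lies in a triangle component. So each component of $F_v$ is a node, a triangle, or has a leaf, and by induction it is tight. The neighbors of $v$ are not hubs, and the edges at $v$ are weak at them. Adding $v$ as a hub and $u$ as a single shows that $F$ is tight.

b) We may assume that $F$ is connected. If $x$ is adjacent to a leaf, use \eqref{eq:leaf}. If the edges of $x$ are parallel, then $F$ has two nodes and $\Psi(F)=1$. If both lead into pendant triangles, then $n=7$ and $m=\nu=3$, so again $\Psi(F)=1$. In all other cases we can fold $x$ and a neighbor of degree two, which gives $\Psi(F)\ge\Psi(F')+1$. Folding changes $\lambda$ only if it turns a $5$-cycle into a triangle, and $\sigma(C_5)=0$. \qed
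\end{proof}

Call a graph \emph{safe} if it has no triangle component and all its nodes of degree at most one are essential. Note that no node of a triangle component is essential.

\begin{lemma}
\label{lem:safe}
Let $F\in\cG$ have fewer than $N$ nodes.\\
a) If $F$ is safe, then $\Psi(F)\ge0$. If also $\lambda(F)>0$, then $\Psi(F)\ge1$.\\
b) Let $F$ be connected, let $q$ have degree one or two, and let all other degrees be at least two. Then $\Psi(F)+\Psi(F-q)\ge-1$. The sum is nonnegative if $q$ is not essential.
\end{lemma}
\begin{proof}
a) If $\lambda(F)=0$, then $\Psi(F)=\sigma(F)\ge0$. Otherwise there is a leaf $u$, say with neighbor $v$. Essential nodes stay essential in $F_v$. Every other neighbor $w$ of $v$ is essential in $F_v$, since a maximum matching of $F_v$ missing $w$ would extend by $vw$ to a maximum matching of $F$ missing $u$. So $F_v$ is safe, and $\Psi(F)=1+\Psi(F_v)\ge1$ by induction.

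b) If $q$ is a leaf with neighbor $h$, the sum equals $1+\Psi(F-q-h)+\Psi(F-q)$, which is nonnegative by induction. Let $d(q)=2$. For $K_3$ and $C_5$ the sums are $0$ and $2$. In all other cases $\lambda(F)=0$ and $\Psi(F)\ge0$. By \eqref{eq:damage} we have $\lambda(F-q)\le2$, with equality only if $q$ is a pivot, and then $\Psi(F)\ge1$. This proves the first bound. If $q$ is not essential, then all its neighbors are essential in $F-q$, so $F-q$ is safe. \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
\label{sec:ind}

Let $G$ be a counterexample with the fewest nodes. It is connected and is neither $K_1$ nor $K_3$. By Lemma~\ref{lem:slack} it has no leaf and no pivot. Thus $\lambda(G)=0$, and a worst node $u$ has degree two. We obtain a contradiction by showing $\Psi(G)\ge0$.

If both edges of $u$ lead to the same node $v$, then $\lambda(G_v)\le1$ and $\Psi(G)=1+\Psi(G_v)\ge0$. So let $u$ have distinct neighbors $v,y$. Then
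\[
2\Psi(G)=\gamma+\Psi(G_v)+\Psi(G_y)\,,\qquad\gamma\in\{1,2\}\,.
\]

\inlineheading{Case 1:} \emph{$T=\{u,v,y\}$ is a triangle and $d(v)=d(y)=3$.}
Let $v',y'$ be the outer neighbors of $v,y$. After a leaf step the two outcomes are $G-T-y'$ and $G-T-v'$. Contract $T$ to a node of degree two, obtaining $G'\in\cG$. Selecting that node has the same two outcomes, so $m(G)\ge m(G')+1$. Also $\nu(G)\le\nu(G')+1$ and $\lambda(G')\le1$. Hence $\Psi(G)\ge\Psi(G')+1\ge0$.

\inlineheading{Case 2:} \emph{$T=\{u,v,y\}$ is a pendant triangle with leaving edge $vq$.}
Put $R=G-T$. Then $\Psi(G_v)=\Psi(R)-2$ and $\Psi(G_y)=1+\Psi(R-q)$. If $q$ is essential in $R$, then $\nu(G_v)=\nu(G_y)$, so $\gamma=2$. Whether or not $q$ is essential, Lemma~\ref{lem:safe}\,b) gives $\Psi(G)\ge0$.

\smallskip
From now on $v$ and $y$ are not adjacent.

\inlineheading{Case 3:} \emph{One neighbor, say $y$, lies in a pendant triangle $T$.}
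Put $R=G-T-u$. Then $\Psi(G_y)\ge1+\Psi(R)$ and $\Psi(G_v)\ge-1+\Psi(R-v)$. Apply Lemma~\ref{lem:safe}\,b).

\inlineheading{Case 4:} \emph{Neither edge of $u$ is weak at its other end.}
Then $\lambda(G-u)=0$, so $\lambda(G_v),\lambda(G_y)\le2$. We claim that
\begin{equation}
\label{eq:either}
\lambda(G_v)=2\quad\Longrightarrow\quad\sigma(G_y)\ge1\ \text{ or }\ \Psi(G_v)\ge0\,,
\end{equation}
and likewise with $v$ and $y$ exchanged. If $\lambda(G_v)=2$, then $v$ is a pivot of $G-u$ by \eqref{eq:damage}, and hence of $G_y$. Lemma~\ref{lem:slack}\,b) gives $\sigma(G_y)\ge1$ unless the component of $v$ in $G_y$ is a $5$-cycle $C$. In that event the two weak edges of $v$ in $G-u$ are not bridges, so their other ends are leaves of $G_v$. Two leaf steps give $\Psi(G_v)=2+\Psi(G-u-C)$. This is nonnegative, since at most two edges leave $C$ in $G-u$. The claim follows.

Let $\gamma=2$. We are done if $\Psi(G_v)\ge0$ or $\Psi(G_y)\ge0$. Otherwise \eqref{eq:either} yields $\sigma(G_y)\ge\lambda(G_v)-1$ and $\sigma(G_v)\ge\lambda(G_y)-1$. Adding these gives $\Psi(G_v)+\Psi(G_y)\ge-2$.

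Let $\gamma=1$, say with $uv$ bad. Then $v$ is essential in $G_y$. So is every neighbor of $y$, for otherwise $G$ would have a maximum matching missing $u$, and all edges at $u$ would be good. Thus $G_y$ is safe and $\Psi(G_y)\ge0$. We are done unless $\Psi(G_v)<-1$. In that case $\sigma(G_y)\ge1$ by \eqref{eq:either}. Hence $\Psi(G_y)\ge1$, directly if $\lambda(G_y)=0$ and by Lemma~\ref{lem:safe}\,a) otherwise. Since $\Psi(G_v)\ge-2$, this suffices.

\inlineheading{Case 5:} \emph{One neighbor, say $y$, has degree two.}
Let $h\ne v$ be its other neighbor. As $G$ has no pivot, $uv$ is not weak at $v$ and $yh$ is not weak at $h$. Put $H=G_y$ and $K=H-v-h$. A leaf step turns $G_v$ into $K$, so it suffices to prove
\begin{equation}
\label{eq:goal}
\Psi(H)+\Psi(K)\ge-2\,.
\end{equation}
A triangle component of $H$ would contain both $v$ and $h$. Then $G$ has five nodes and six edges, $m(G)=2$, and $\Psi(G)=0$. So let $\lambda(H)=0$, whence $\Psi(H)\ge0$, and suppose that \eqref{eq:goal} fails.

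Then $\Psi(K)<-2$. Applying \eqref{eq:damage} to $\{v,h\}$ in $H$, we see that $v,h$ are not adjacent and $\lambda(K)=4-\kappa$ with $\kappa\in\{0,1\}$. No component of $H$ is a $5$-cycle: if it contained only one of $v,h$, then $G$ would have a pivot, and if it contained both, then $\Psi(K)=-1$. Hence $\Psi(H)\ge1$ if $v$ or $h$ is a pivot of $H$. For $\kappa=0$ both are pivots, so $\Psi(K)<-3$. For $\kappa=1$ neither can be a pivot. In both cases $\sigma(K)<1$.

For $\kappa=0$, all four edges of $H$ from $\{v,h\}$ to $K$ are weak at their ends in $K$. For $\kappa=1$, each of $v,h$ has an edge that is not. By the definition of $\kappa$, these edges end either in two nodes of one triangle component of $K$, or all in one node $z$ of degree three. As $z,v,h$ have degree three in $G$, there are no parallel edges among them, so $z$ is a leaf of $K$.

It follows that every component of $K$ is a node, a triangle, or has a leaf. By Lemma~\ref{lem:slack}\,a), $K$ is a tight hub graph. Adding $v$ and $h$ as hubs makes $H$ a hub graph, say with $a$ hubs, $s$ singles and $t$ triangles. Counting the edges at hubs gives $3a-2=2s+t+\kappa$, and \eqref{eq:hall} gives $\nu(H)=a+t$. Therefore
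\[
\Psi(H)=5(a+t)-2(a+s+3t)-6\loss(H)=2+\kappa-6\loss(H)\,.
\]
If there is no node $z$, then $\loss(H)=0$ by Lemma~\ref{lem:hub}\,a). Otherwise $\kappa=1$ and the neighbor of $z$ in $K$ is a hub of degree three, so $\loss(H)\le\frac14$ by Lemma~\ref{lem:hub}\,b). In both cases $\Psi(H)\ge2-\kappa$. Since $\Psi(K)\ge\kappa-4$, inequality \eqref{eq:goal} holds after all. \qed

\subsection{Cubic Graphs and the Proof of Theorem~\ref{thm:three}}
\label{sec:cubic}

\begin{lemma}
\label{lem:cubic}
Every connected simple cubic graph $G$ satisfies $\Psi(G)\ge0$.
\end{lemma}
\begin{proof}
Since $\Psi(K_4)=2$, let $G\ne K_4$. Let $u$ be a worst node and $v$ any neighbor. Then $G_v\in\cG$ has no isolated node, and the sum of $3-d(x)$ over its nodes is four.

No component of $G_v$ with a leaf is tight. A hub is adjacent to three distinct pieces, so such a component would have exactly three pieces, namely a leaf and two singles of degree two. But five edges cannot be distributed over hubs of degree three. So $\sigma(G_v)\ge1$ if $G_v$ has a leaf.

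The leaves of $G_v$ are the common neighbors of $u$ and $v$. A triangle component takes three of the four edges leaving $\{u,v\}$, and then there is no leaf. Consequently $\Psi(G_v)\ge-1$, and $\Psi(G_v)\ge0$ unless $G_v$ has two leaves or a triangle component $T$. In particular $\Psi(G_v)\ge0$ if $uv$ lies in exactly one triangle.

Suppose that $\Psi(G_v)<0$ for some $v$. If $G_v$ has two leaves, or $u$ has two neighbors in $T$, then each of the other two edges at $u$ lies in exactly one triangle. The sum in \eqref{eq:step} is then at least $-1$. Otherwise $v$ has two neighbors in $T$ and $u$ has one. Let $q$ be the third neighbor of $u$. In $G_q$ the set $T\cup\{v\}$ spans a component with $\Psi=2$, and the rest has $\lambda=0$. Now the sum in \eqref{eq:step} is at least $-1-1+2$. As $\gamma\ge1$, the lemma follows. \qed
\end{proof}

To prove Theorem~\ref{thm:three} we show $6m\ge5\nu$. A leaf step lowers both $m$ and $\nu$ by one, and components can be treated separately. So let $G$ be connected and without leaves. The graphs $K_1$ and $K_3$ are solved optimally. In all other cases Proposition~\ref{prop:main} or Lemma~\ref{lem:cubic} gives $6m\ge2n+\nu\ge5\nu$. \qed

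\section{Maximum Degree $\Delta\ge4$}
\label{sec:general}

\begin{theorem}
\label{thm:general}
Let $\Delta\ge4$ and
\[
r=\frac1{\Delta-1}+\int_0^1\frac{x\,dx}{1+x+(\Delta-3)x(1-x)}\,.
\]
On graphs of degree at most $\Delta$, \mingreedy satisfies $\E|M|\ge\frac{1+2r}{2+2r}\,\nu(G)$. This ratio is larger than $\frac{\Delta-1}{2\Delta-3}$ and at least $\frac12+\frac{\ln\Delta}{2(\Delta+\ln\Delta)}$.
\end{theorem}

A node is \emph{exposed} by a matching that does not cover it. We give each exposed node a penalty that grows as its degree falls. A step at a node of degree $d$ is good with probability at least $1/d$, and the penalties are chosen so that this gain pays for their growth.

\subsection{The Penalties}

Let $Q(x)=1+x+(\Delta-3)x(1-x)$ and $I_k=\int_0^1x^k/Q(x)\,dx$. The \emph{penalty} for degree $k$ is $r_k=I_k$ for $k\ge1$, and $r_0=r$. Put $\delta_k=r_{k-1}-r_k$.

\begin{lemma}
\label{lem:pen}
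We have $\frac1{\Delta-1}=\delta_1\ge\delta_2\ge\dots>0$ and $r\ge\frac{\ln\Delta}{\Delta}$. For all $d\ge2$,
\begin{equation}
\label{eq:pen}
r_{d-1}+r_{d-2}+(\Delta-3)\delta_d\le\frac1{d-1}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $k\ge2$ the numbers $\delta_k=\int_0^1x^{k-1}(1-x)/Q$ are positive and decreasing. From $Q\ge(\Delta-1)x(1-x)$ we get $\delta_2\le\delta_1$.

If $r_0$ is replaced by $I_0$, the left side of \eqref{eq:pen} equals $\int_0^1x^{d-2}dx=\frac1{d-1}$. So we only need $r_0\le I_0$. The mean of $Q$ under the density $2(1-x)$ is $(\Delta+5)/6$. Jensen's inequality gives $I_0-I_1\ge\frac3{\Delta+5}\ge\frac1{\Delta-1}$, as required.

Finally put $s=\sqrt{\Delta^2-8}$. Substituting $t=x/(1-x)$ yields
\[
I_0=\int_0^\infty\frac{dt}{1+\Delta t+2t^2}=\frac1s\ln\frac{(\Delta+s)^2}8\ge\frac1s\ln\frac{\Delta s}2\ge\frac1\Delta\ln\frac{\Delta^2}2\,,
\]
because $(\ln y)/y$ decreases for $y\ge e$. Integrating $Q'/Q$ gives $(\Delta-2)I_0-2(\Delta-3)I_1=\ln2$. Hence $I_1\ge\frac{\ln(\Delta/2)}\Delta+\frac{\ln(\Delta/4)}{\Delta(\Delta-3)}$, and $r\ge\frac{1+\ln(\Delta/2)}\Delta\ge\frac{\ln\Delta}\Delta$. \qed
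\end{proof}

\subsection{The Expected Cost of a Step}

The \emph{value} of a matching $N$ in $G$ is $|N|-\sum r_{d(w)}$, summed over the exposed nodes $w$. Let $\Phi(G)$ be the largest value of a matching. Augmenting raises the value, so $\Phi(G)$ is attained by a maximum matching.

\begin{lemma}
\label{lem:drift}
Let $u$ have minimum positive degree $d$, and put $L_v=\Phi(G)-\Phi(G_v)$. Then $\sum_{uv\in E(G)}L_v\le2d$.
\end{lemma}
\begin{proof}
Let $N$ attain $\Phi(G)$. Write $X$ for its independent set of exposed nodes and $x^*$ for the partner of a covered node $x$. We bound $L_v$ by naming a matching of $G_v$. Unless stated otherwise, it is what remains of $N$. All positive degrees are at least $d$. So the penalty of an exposed node rises by at most $\delta_d$ if it loses one edge, and by at most $\delta_d+\delta_{d-1}$ if it loses two. We also use the following consequence of the absence of augmenting paths.
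\begin{itemize}
\item[$(*)$] If both ends of an edge of a maximum matching have exposed neighbors, then each has exactly one, and it is the same node.
\end{itemize}

\inlineheading{Case 1:} \emph{$d=1$.}
If $uv\in N$, then $L_v\le1+(\Delta-1)\delta_1=2$. Otherwise the penalty $r_1$ of $u$ disappears and $v^*$ becomes exposed, so $L_v\le1+(r_0-r_1)+(\Delta-2)\delta_1=2$.

\inlineheading{Case 2:} \emph{$d\ge2$, and $u\in X$ or $u^*$ has a neighbor in $X$.}
Rematching $u^*$ if necessary, we get a maximum matching that exposes $u$ and otherwise only nodes of $X$. Replace its edge at $v$ by $uv$. The result exposes at most one node outside $X$, and that node has penalty at most $r_d$. Deleting $u,v$ and using $(*)$, we obtain
\begin{align*}
L_v&\le1+r_d+\max\{(\Delta-1)\delta_d,\ \delta_d+\delta_{d-1}\}\\
&\le1+\max\{2r_{d-1}+(\Delta-3)\delta_d,\ r_{d-2}\}\,.
\end{align*}
By \eqref{eq:pen}, $L_v\le2$ for every $v$.

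\inlineheading{Case 3:} \emph{$d\ge2$, $u$ is covered, and $u^*$ has no neighbor in $X$.}
An edge $uw$ with $w\in X$ raises the penalty of $w$ in the $d-1$ outcomes $v\ne w$, in total by at most $(d-1)\delta_{d-1}\le1$. We charge this amount to the outcome $v=w$, and call the resulting costs $L'_v$. Then $L'_{u^*}\le1$. It remains to show that the other $d-1$ outcomes cost at most $2+\frac1{d-1}$ on average.

\begin{itemize}
\item Let $v\in X$. Only $u^*$ becomes exposed, and it keeps at least $d-1$ edges. Including the charge, $L'_v\le2+r_{d-1}$.

\item Let $v\ne u^*$ be covered and $v^*$ not adjacent to $u$. Both $u^*$ and $v^*$ become exposed. If $v$ is adjacent to $u^*$, then it has at most $\Delta-3$ neighbors in $X$, and
\[
L'_v\le2+r_{d-1}+r_{d-2}+(\Delta-3)\delta_d\,.
\]
Otherwise $L'_v\le2+2r_{d-1}+(\Delta-2)\delta_d$, which is no larger since $\delta_d\le\delta_{d-1}$.

\item Let both $v$ and $v^*$ be adjacent to $u$. We bound the two outcomes together. By $(*)$ at most $\Delta-2$ edges join $\{v,v^*\}$ to $X$. They contribute at most $(\Delta-2)\delta_d\le2(\Delta-3)\delta_d$. If neither node is adjacent to $u^*$, the remaining cost is at most $2(2+r_{d-1}+r_{d-2})$. If one is, say $v$, we add the edge $u^*v$ in the outcome $v^*$. The remaining cost is then at most $1+(2+2r_{d-2})$, which is smaller.
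\end{itemize}
In each case \eqref{eq:pen} gives the required bound. \qed
\end{proof}

We can now prove Theorem~\ref{thm:general}. Initially $\Phi\ge\nu-r(n-2\nu)$, and at the end $\Phi=-r(n-2|M|)$. By Lemma~\ref{lem:drift} each step lowers $\Phi$ by at most two in conditional expectation, whichever node is selected. Hence
\[
(1+2r)\nu-2r\,\E|M|\le2\,\E|M|\,,
\]
which is the stated guarantee. The function $\frac{1+2x}{2+2x}$ is increasing. At $x=\frac1{2(\Delta-2)}<r$ it equals $\frac{\Delta-1}{2\Delta-3}$, and at $x=\frac{\ln\Delta}\Delta\le r$ it equals $\frac12+\frac{\ln\Delta}{2(\Delta+\ln\Delta)}$. \qed

\section{Hard Instances}
\label{sec:hard}

\begin{theorem}
\label{thm:hard}
For every sufficiently large $\Delta$ there is a bipartite graph $G$ of degree at most $\Delta$ on which, under every selection rule,
\[
\E|M|\le\Bigl(\frac12+\frac{\ln\Delta+O(\sqrt{\ln\Delta})}{2\Delta}\Bigr)\nu(G)\,.
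\]
\end{theorem}

As in \cite{BP}, each node that the algorithm selects has a private mate, whose degree is kept high by shared neighbors. There, the shared neighbors survive and are eventually matched with mates. Here we make the algorithm use up almost all of them beforehand.

\begin{proof}
Put $b=\lceil\Delta/\sqrt{\ln\Delta}\rceil$, $p=\lfloor\Delta/(2b)\rfloor-11$, $q=2\lfloor b/(32p)\rfloor$, $\ell=pq\le b/16$ and $s=\lceil\ln\Delta\rceil$.

\inlineheading{The Graph.}
The set $C$ of \emph{primary} nodes consists of the following disjoint sets.
\begin{itemize}
\item \emph{Blocks} $B_1,\dots,B_\ell$ of size $2b$, except that $|B_1|=b$ and $|B_{\ell-1}|=2b+1$. Consecutive blocks are completely joined.
\item For $1\le j\le q$, a set $H_j$ of size $h_j=5b+j$ and a set $Z_j$ of size two.
\item For $1\le j<q$, a set $U_j$ of size $h_j+s$, completely joined to $H_j$. We put $U_0=U_q=\emptyset$.
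\end{itemize}
Every primary node is joined to a new node, its \emph{mate}. Partition the mates into sets $W_1,\dots,W_q$. The set $W_j$ receives the mates of $H_j\cup Z_j\cup U_{j-1}$ and the mates of $p$ blocks $B_i$ with $i\equiv j\pmod2$. Join $W_j$ completely to $H_j\cup Z_j$.

The graph is bipartite: modulo two, put $B_i$ on side $i$, put $H_j\cup Z_j$ on side $j$, and put $U_j\cup W_j$ on side $j+1$. Nodes of $H_j\cup Z_j$ have degree at most $2bp+1+3\cdot7b\le\Delta$, and all others at most $7b\le\Delta$. The mate edges form a perfect matching, so $\nu=|C|\ge2bpq\ge q(\Delta-24b)$.

Call an edge of $M$ \emph{mixed} if it contains a mate, and let $Y$ be the number of mixed edges. No two mates are adjacent, so $2|M|\le|C|+Y$. Since $b=O(q\sqrt{\ln\Delta})$, it suffices to prove
\begin{equation}
\label{eq:mixed}
\E Y\le q\bigl(s+O(\sqrt s)\bigr)+O(b)\,.
\end{equation}

\inlineheading{The Blocks.}
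Block nodes have degree at most $4b+2$. As long as only block nodes have been selected, all other unmatched nodes have degree above $5b$, and every unmatched block node still has its mate. So the algorithm first matches all block nodes.

Suppose that $B_i$ with $i\le\ell-3$ is the first block with unmatched nodes, that $k$ nodes of $B_{i+1}$ are left, and that later blocks are untouched. Nodes of $B_i$ have degree $k+1\le2b+1$, and all later block nodes have larger degree. So these blocks are processed in order. If $B_i$ has $x_i$ nodes left when its turn begins and produces $g_i$ mixed edges, then $x_1=b$ and $x_{i+1}=2b-x_i+g_i$. Hence $|x_i-b|\le g_1+\dots+g_{i-1}$.

While there are at most $b/2$ mixed edges, we therefore have $k\ge2b-x_i\ge b/2$, and the next edge is mixed with probability at most $2/b$. There are at most $2b\ell$ such steps. A binomial variable with parameters $2b\ell$ and $2/b$ has mean and variance at most $b/4$. By Chebyshev's inequality the threshold $b/2$ is exceeded with probability at most $4/b$. In that event the blocks produce at most $2b\ell\le b^2$ mixed edges. Otherwise they produce at most $b/2$, plus $6b+1$ for the last three blocks. Their contribution to $\E Y$ is $O(b)$.

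\inlineheading{The Sets $U_j$.}
Next the sets $U_1,\dots,U_{q-1}$ are processed in order. Indeed, suppose that it is the turn of $U_j$ and that $k$ nodes of $H_j$ are left. Nodes of $U_j$ have degree $k+1$, and nodes of $W_j$ have degree $k+2$. Nodes of $H_j\cup Z_j$ and of the sets with larger index have degree at least $h_j+2$. When $U_j$ is exhausted, the rest of $H_j\cup Z_j\cup W_j$ is a separate component, whose steps do not affect the later sets.

Let $k_j$ nodes of $H_j$ be left at that moment. Then $U_j$ has produced $s+k_j$ mixed edges, and the separate component produces at most $k_j+2$. With $k$ nodes of $H_j$ left, a step is mixed with probability $\frac1{k+1}$. If the supply of nodes in $U_j$ were unlimited, the number $T$ of mixed steps before $H_j$ is exhausted would be a sum of independent geometric variables, with means $\frac1k$ and variances $\frac{k+1}{k^2}\le\frac2k$ for $1\le k\le h_j$. So $\E T\le s+1$ and $\operatorname{Var}T\le2(s+1)$. As $k_j\le(T-s)^+$, we get $\E k_j\le1+\sqrt{2(s+1)}$.

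Thus each $j<q$ contributes $s+O(\sqrt s)$ to $\E Y$. The last component contributes at most $h_q+2=O(b)$. This proves \eqref{eq:mixed}. \qed
\end{proof}

\section{Conclusion}

A random choice of the neighbor lifts \mingreedy above the deterministic bound $\frac{\Delta-1}{2\Delta-3}$ for every $\Delta\ge3$. We have determined its worst case expected ratio exactly for $\Delta=3$, and its gain over $\frac12$ up to a factor $1+o(1)$ for large $\Delta$. Neither answer depends on how the node of minimum degree is selected.

\inlineheading{Open Questions.}
We do not know the exact ratio for any fixed $\Delta\ge4$. What is it for $\Delta=4$? Can the term $O(\sqrt{\ln\Delta})$ in Theorem~\ref{thm:hard} be replaced by a constant?

\begin{thebibliography}{TWZ19}

\bibitem[Bes14]{Bes}
B.~Besser. Approximation bounds for minimum degree matching. arXiv:1408.0596.

\bibitem[BP15]{BP}
B.~Besser and M.~Poloczek. Greedy matching: guarantees and limitations. arXiv:1505.04198.

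\bibitem[BW15]{BW}
B.~Besser and B.~Werth. On the approximation performance of degree heuristics for matching. arXiv:1504.05830.

\bibitem[DY26]{DY}
M.~Derakhshan and T.~Yu. A unified framework for analysis of randomized greedy matching algorithms. arXiv:2604.00331.

\bibitem[FRS93]{FRS}
A.~Frieze, A.~J. Radcliffe, and S.~Suen. Analysis of a simple greedy matching algorithm on random cubic graphs. In \emph{Proc.\ 4th SODA}, pages 341--351, 1993.

\bibitem[KS81]{KS}
R.~M. Karp and M.~Sipser. Maximum matchings in sparse random graphs. In \emph{Proc.\ 22nd FOCS}, pages 364--375, 1981.

\bibitem[Pol12]{Pol}
M.~Poloczek. \emph{Greedy algorithms for Max Sat and maximum matching: their power and limitations}. PhD thesis, Goethe-Universit\"at Frankfurt am Main, 2012.

\bibitem[Tin84]{Tin}
G.~Tinhofer. A probabilistic analysis of some greedy cardinality matching algorithms. \emph{Annals of Operations Research}, 1(3):239--254, 1984.

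\bibitem[TWZ19]{TWZ}
Z.~G. Tang, X.~Wu, and Y.~Zhang. Towards a better understanding of randomized greedy matching. arXiv:1907.05135.

\end{thebibliography}
\end{document}
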